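\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{qst}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathsf n}
\newcommand{\PP}{\mathsf P}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\dph}{\partial_\varphi}

\begin{document}

\title[Infinitely many Katok levels]{Magnetic systems on the two-sphere\\ with infinitely many Katok levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth magnetic systems on the two-sphere having exactly two periodic orbits on each member of a sequence of energy levels converging to the zero section. This answers a question of Benedetti. The systems can be taken $C^\infty$-close to the round one. We also determine all non-constant magnetic strengths for which such systems exist.
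\end{abstract}

\maketitle

\section{Introduction}
A \textit{magnetic system} on $S^2$ consists of a Riemannian metric $g$ and a two-form $\sigma$. Its flow is the Hamiltonian flow of $H_g(q,p):=\frac12|p|_g^2$ for the symplectic form $\omega_\sigma:=d\lambda-\pi^*\sigma$ on $T^*S^2$, where $\lambda$ is the canonical one-form. If $\sigma$ is symplectic, each low energy level carries either two or infinitely many periodic orbits \cite{Ben16a}. In \cite{Ben16b} Benedetti asked whether the first alternative can be discarded.

\begin{qst}
Fix $(g,\sigma)$ with $\sigma$ symplectic. Must every sufficiently low energy level carry infinitely many periodic orbits?
\end{qst}

Let $\bar g$ be the round metric, with area form $\bar\mu$, and let $E_\alpha\subset\C^2$ be the ellipsoid $\{(1+\alpha)|z_1|^2+(1-\alpha)|z_2|^2=2\}$. With the examples of \cite{Kat73} in mind, we call $H_g^{-1}(k)$ a \textit{Katok level} if $\omega_\sigma$ has a primitive on it whose double cover is, up to a constant factor, strictly contactomorphic to $E_\alpha$ for some irrational $\alpha\in(0,1)$. Such a level has exactly two periodic orbits. The main theorem of \cite{Ben16b} gives systems $(g_n,\sigma_n)\to(\bar g,s\bar\mu)$, each with one Katok level, of energy $k_n\to0$. Since the system changes with $n$, the question was left open.

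Later, Asselle and Benedetti gave a positive answer outside a special class. Given an area form $\mu$ and $\sigma=b\mu$ with $b$ non-constant, call $(\mu,\sigma)$ \textit{resonant} if $b$ has no zeros and the Hamiltonian flow of $b^{-2}$ on $(S^2,\mu)$ is periodic.

\begin{thm}[\cite{AB22}]\label{thm:AB}
Suppose that $b$ is non-constant and $(\mu,b\mu)$ is not resonant. If $g$ has area form $\mu$, then all sufficiently low energy levels of $(g,b\mu)$ carry infinitely many periodic orbits.
\end{thm}

The resonant case is listed as an open problem in \cite{AB22}. We show that there the answer is negative. First, the sequence of systems in \cite{Ben16b} can be replaced by a single one.

\begin{thm}\label{thm:main}
Let $s>0$. Every $C^\infty$-neighbourhood of $\bar g$ contains a smooth metric $g$ such that $(g,s\bar\mu)$ has Katok levels of energies $k_n\to0$, with parameters $\alpha_n\to0$. In particular, this system has exactly two periodic orbits of energy $k_n$ for every $n$.
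\end{thm}

Second, the hypothesis of Theorem \ref{thm:AB} is optimal.

\begin{thm}\label{thm:main2}
Let $\mu$ be an area form and $b$ a non-constant function on $S^2$. There is a smooth metric $g$ with area form $\mu$ such that $(g,b\mu)$ has Katok levels of arbitrarily low energy if and only if $(\mu,b\mu)$ is resonant.
\end{thm}

\begin{rmk}
In our examples the sequence cannot be replaced by an interval $(0,k_0)$. Indeed, Lemma \ref{lem:nf} and the implicit function theorem give a family of short elliptic orbits whose rotation angle is continuous in $k$ and asymptotic to a non-zero multiple of $k$. Some iterate is therefore degenerate at arbitrarily low energies, whereas contact forms with exactly two Reeb orbits are non-degenerate \cite{CHHL23}. We do not decide the question for real-analytic systems or for constant $b$.
\end{rmk}

Katok levels can accumulate at zero only if the guiding centre normal form has no twist at any order. We alternate two perturbations of the metric, each of which keeps the Katok levels already obtained. The first removes the twist at one more order, using the quadratic effect of a fast oscillation in the spirit of Nash \cite{Nas54}. The second turns an almost ellipsoidal level into a Katok level. As in R\"ussmann's theorem \cite{Rus67}, at a Diophantine frequency only averages over invariant tori obstruct this. We remove them by inverting a Radon transform within a Nash--Moser scheme \cite{Ham82}. This strategy comes from Guillemin's construction of Zoll metrics \cite{Gui76}, and the inversion through a normal operator follows \cite{AMN,ABB}. We use freely the calculus of pseudodifferential and Fourier integral operators \cite{Hor}.

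Sections \ref{sec:nf} and \ref{sec:av} deal with the normal form and the Radon transforms. The two perturbations are carried out in Sections \ref{sec:order} and \ref{sec:level}, and the theorems are proved in Section \ref{sec:ex}. The Appendix contains the proofs of two lemmas on tame maps.

\section{The normal form}\label{sec:nf}
Let $x$ be the height and $\varphi$ the longitude on $S^2$, and let $\jmath$ be the rotation by $\pi/2$. We identify vectors and covectors using $\bar g$. Functions of $x$ alone are called \textit{zonal}, and $\overline f$ is the mean of $f$ in $\varphi$. The flow of $b^{-2}$ for $\mu$ is the flow of $2/b$ for $b\mu$. Hence, by the classification of Hamiltonian circle actions on $S^2$, up to diffeomorphisms and constant factors the resonant pairs are
\[
(w\bar\mu,\bar\mu),\qquad w:=1+ax,\quad a\in(0,1).
\]
Constant factors only rescale the energy, so from now on $\sigma=\bar\mu$.

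Fix a section $u_*$ of the bundle $\mathcal S$ of traceless symmetric endomorphisms of $TS^2$. The metrics with area form $w\bar\mu$ are parametrised by sections $v$ of $\mathcal S$ through
\[
g_v:=\bar g(S\,\cdot,S\,\cdot),\qquad S:=\sqrt w\,\exp(u_*+av).
\]
We also allow the limiting value $a=0$. Whenever we do so, we assume that the metric at $a=0$ is isometric to $\bar g$.

Let $\pi:\Sigma\to S^2$ be the unit tangent bundle of $\bar g$, with points $(q,e)$. Let $V$ generate the rotation of the fibres, and let $\zeta$ be the connection form, so that $\zeta(V)=1$ and $d\zeta=-\pi^*\bar\mu$. We keep the symbol $\dph$ for all natural lifts of this vector field. Then $\zeta(\dph)=x$, and $V,\dph$ generate a torus action on $\Sigma$. The form $\zeta_\alpha:=\zeta/(1-\alpha x)$ has Reeb field $V-\alpha\dph$, and its double cover is twice the standard form of $E_\alpha$. The map $(q,e)\mapsto(q,\e Se)$ identifies $\Sigma$ with the level of energy $\e^2/2$, on which $\omega_{\bar\mu}$ has the primitive
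\[
\lambda_{v,\e}:=\zeta+\e\,\bar g(Se,d\pi\,\cdot).
\]

A \textit{differential polynomial of weight $k$} is locally a finite sum of terms $C\,\partial^{\gamma_1}v\cdots\partial^{\gamma_l}v$, where $\sum|\gamma_i|\le k$ and $C$ is a smooth function of the point and of the value of $v$. For a series $K=x+\sum_{j\geq1}\e^{2j}K_j$ of functions on $S^2$, set
\begin{equation}\label{eq:M}
M_j(K):=\sum_{l=1}^j\frac{(-1)^{l-1}}{l!}\sum_{\substack{j_1+\dots+j_l=j\\ j_i\geq1}}\partial_x^{l-1}\,\overline{K_{j_1}\cdots K_{j_l}}.
\end{equation}
The next lemma is a version of the guiding centre normal form \cite{Kru62,Cas01,AB21} in which we count derivatives.

\begin{lem}\label{lem:nf}
There is a formal diffeomorphism $\phi_\e=\mathrm{id}+O(\e)$ with $\phi_\e^*\lambda_{v,\e}=R\zeta$, where
\[
\log R=c(\e)+\tfrac12a\e^2N,\qquad N=x+\sum_{j\geq1}\e^{2j}N_j(v),
\]
the $N_j$ are zonal and the constant $c(\e)$ does not depend on $v$. Moreover:
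\begin{enumerate}
\item $M_j(N)=M_j(K)$ for certain differential polynomials $K_j$ of weight $2j$;
\item the $K_j$ and $N_j$ extend smoothly to $a=0$;
\item $\int N_n\bar\mu$ is the integral of a fixed polynomial in $x,N_1,\dots,N_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a series of one-forms or vector fields on $\Sigma$ admissible if its coefficient of $\e^i$ has vertical component of weight $i-2$ and horizontal components of weight $i-1$. Terms of negative weight are zero. Differentiation or integration along $V$ preserves the weight, and a horizontal derivative raises it by one. Thus admissible fields form a Lie algebra, and their Lie derivatives send $\zeta$ and admissible forms to admissible forms. The form $\lambda_{v,\e}-\zeta$ is admissible.

Let $\e^i\beta$ be the first term not yet normalised, and let $\beta_0$ be the fibre mean of $\beta(V)$. To solve $\mathcal L_Y\zeta=\beta_0\zeta-\beta$, take for $\zeta(Y)$ the solution of $Vf=\beta_0-\beta(V)$ with zero fibre mean. The horizontal part of $Y$ is then given by $\imath_Yd\zeta=\beta_0\zeta-\beta-df$. The field $\e^iY$ is admissible, and we pull back by its flow. For $i=1$ we find $d\pi Y=-\jmath Se$, and the next fibre mean is $w/2$, because $-\jmath S\jmath=wS^{-1}$. The procedure commutes with $(\e,e)\mapsto(-\e,-e)$. It therefore yields a form $R\zeta$, where $\log R=\e^2w/2+\dots$ is an even series of functions on $S^2$ whose coefficient of $\e^{2j+2}$ has weight $2j$.

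At $a=0$ all orbits close up after one turn. Hence $R$ is constant there, since its first non-constant coefficient would cause a drift. We can thus write $\log R=c(\e)+\frac12a\e^2K$ with $K=x+\sum\e^{2j}K_j$ smooth in $a$.

The Hamiltonian flow of $\e^{2j}f$ on $S^2$ lifts to a flow preserving $\zeta$. It changes $K_j$ by $\pm\dph f$ and fixes the lower terms. By such flows we transform $K$ into a zonal series $N$. If $\chi'\in C_c^\infty(-1,1)$, Taylor expansion gives
\[
\int\big(\chi(K)-\chi(x)\big)\bar\mu=2\pi\sum_j\e^{2j}\int\chi'\,M_j(K)\,dx.
\]
The left-hand side is the same for $K$ and $N$, which proves (1). These identities determine the $N_j$ recursively, and (2) follows. Finally, the contact volume of $\lambda_{v,\e}$ depends only on $\e$ and the area of $g_v$. So $\int R^2\bar\mu$ is independent of $v$, which gives (3) for $a>0$, and for $a=0$ by continuity.
\end{proof}

We say that $v$ is \textit{resonant of order $n$} if, for some real series $\varsigma=1+\sum_{j\geq1}\varsigma_j\e^{2j}$,
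\[
N\equiv\sum_{l\geq1}\tfrac1l\big(\tfrac12a\e^2\big)^{l-1}(\varsigma x)^l\qquad\text{modulo constants and }\e^{2n+2}.
\]
For $a>0$ this means that $R\zeta$ is a constant multiple of $\zeta_\alpha$ up to $O(\e^{2n+4})$, where $\alpha=a\e^2\varsigma/2$. Given resonance of order $n-1$, the condition prescribes $N_n$ up to an affine function of $x$.

Let $\dot\lambda$ be the derivative of $\lambda_{v,\e}$ in the direction of a section $h$ of $\mathcal S$, and write $\oint$ for the fibre mean. To a diffeomorphism $\phi$ and a vector field $X$ on $\Sigma$ we associate the operator
\begin{equation}\label{eq:J}
\J h:=\frac2{a\e^2}\oint(\phi^*\dot\lambda)(X)=\oint\rho\cdot(h\circ\pi\circ\phi).
\end{equation}
The second equality defines the linear form $\rho$, which is smooth up to $a=0$. Put $\n(q,\xi):=|S\jmath\xi|$, and let $J_2(t)=\sum_{j\geq1}\mathsf c_jt^{2j}$ be the Bessel function. Note that $(-1)^{j-1}\mathsf c_j>0$.

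\begin{lem}\label{lem:lin}
For $\phi=\phi_\e$ and the Reeb field $X$ of $R\zeta$, we have formally $\J=\sum_{j\geq1}\e^{2j}D_j$, and $N_j'(v)h=\overline{D_jh}$. Both $D_j$ and $K_j'(v)$ are differential operators of order $2j$ with principal symbol $\mathsf c_j\n^{2j}\ell$. Here $\ell(q,\xi)$ is a non-zero real linear form on $\mathcal S_q$, homogeneous of degree zero in $\xi$.
\end{lem}
\begin{proof}
In coordinates, $\pi\phi_\e=q+\e\gamma$ with
\begin{equation}\label{eq:gamma}
\gamma=-\jmath Se+O(\e),\qquad\rho\cdot h=2w\,\bar g(Be,e)+O(\e).
\end{equation}
Here $B$ is the symmetric part of $S^{-1}\dot S/a$, and $h\mapsto B$ is an automorphism of $\mathcal S$. The principal symbols are therefore the Taylor coefficients of
\[
\oint2w\,\bar g(Be,e)\exp\big(i\e\bar g(S\jmath\xi,e)\big)=-2w\,\bar g(Be_\xi,e_\xi)\,J_2(\e\n),\qquad e_\xi:=S\jmath\xi/\n.
\]
The odd coefficients of $\J$ vanish by parity. Differentiating $\phi_\e^*\lambda_{v,\e}=R\zeta$ in $v$ gives
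\[
\dot R/R=(\phi_\e^*\dot\lambda)(X)+X\big(R\zeta(Y)\big),\qquad Y:=(d\phi_\e)^{-1}\dot\phi_\e.
\]
The last term has zero mean over the torus orbits, whence the formula for $N_j'$. The same identity holds at the stage where we obtained $K$. There $Y$ is admissible and $X=V+O(\e^2)$ commutes with $V$. So the coefficient of $\e^{2j+2}$ in the fibre mean of the last term has order at most $2j-1$ in $h$.
\end{proof}

\section{The averaging operators}\label{sec:av}
On $T^*S^2\setminus0$ put $L:=\xi(\dph)$ and $Z:=\{L=0\}$. The rotations act freely on $Z$, also over the poles. The letter $O$ will denote any of their orbits in $Z$.

\begin{dfn}
A \emph{configuration} consists of a section $v$ and $p\geq0$ quadruples $(\e_i,\alpha_i,c_i,\phi_i)$, with $p=0$ if $a=0$, such that $\sqrt2/\alpha_i$ is an integer greater than one and
\begin{equation}\label{eq:conj}
\phi_i^*\lambda_{v,\e_i}=\exp(c_i)\,\zeta_{\alpha_i}.
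\end{equation}
Define $\J_i$ and $\rho_i$ by \eqref{eq:J}, using the Reeb field $X_i$ of the right-hand side. We further require:
\begin{enumerate}
\item[(C1)] $\rho_i$ has no zeros, $(\pi,\pi\phi_i)$ embeds $\Sigma$ in $S^2\times S^2$, and the twisted conormal bundle of the image, without its zero section, is the disjoint union of the graphs of two homogeneous symplectomorphisms $\kappa_i^\pm$.
\item[(C2)] There is a closed cone $\Gamma=-\Gamma$ in $T^*S^2\setminus0$ within which $Z$ and the sets $Z_i^\pm:=(\kappa_i^\pm)^{-1}Z$ are pairwise disjoint. Its interior meets every curve $O$ and $(\kappa_i^\pm)^{-1}O$, and $\dph\n\neq0$ on $\Gamma\cap Z$.
\end{enumerate}
\end{dfn}

By (C1), $\J_i$ is a sum of two Fourier integral operators of order $-1/2$, associated with $\kappa_i^\pm$, with non-vanishing symbols. The operators and the two conditions make sense without \eqref{eq:conj}, and the conditions are $C^3$-open in $z:=(v,\phi_i,c_i)$. For $p=0$ they say that $\n$ is non-constant on each $O$, which is $C^0$-open in $v$.

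Let $\Lambda:=(1+\Delta)^{1/2}$, where $\Delta\geq0$ is the round Laplacian, and let $\|\cdot\|_r$ be the $H^r$-norm. Let $\PP$ be the orthogonal projector onto zonal functions with zero integral. Choose a real operator $\Pi=\Pi_1^*\Pi_1+\exp(-\Delta)$ on sections of $\mathcal S$, with $\Pi_1$ pseudodifferential of order zero and microsupported in $\Gamma$. We require that the principal symbol $\varpi$ of $\Pi$ is scalar and vanishes identically on none of the curves in (C2). For $n\geq0$ define
\[
\U:=\PP\big(\Lambda^{1/2}\J_1,\dots,\Lambda^{1/2}\J_p,\Lambda^{-2}D_1,\dots,\Lambda^{-2n}D_n\big)^{\mathsf T},\qquad G:=\U\,\Pi\,\U^*.
\]
The configuration is \textit{regular of order $n$} if $\U^*$ is injective on $(\PP L^2)^{p+n}$.

\begin{lem}\label{lem:gar}
There is $C>0$ such that, for $\eta=\PP\eta$,
\begin{equation}\label{eq:G}
\|G\|+\|[\Lambda,G]\|\le C,\qquad\langle G\eta,\eta\rangle\geq C^{-1}\|\eta\|_0^2-C\|\eta\|_{-1/2}^2.
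\end{equation}
This holds uniformly for $z$ in an $H^d$-neighbourhood of the configuration, with $d$ depending only on $n$. In particular, regularity is equivalent to the invertibility of $G$. For $n=0$ we may replace $\Pi$ by an operator $\Pi'$ of the same form whose microsupport avoids $Z$.
\end{lem}
\begin{proof}
The entries of $G$ are sums of terms $\PP U\Pi\tilde U^*\PP$, where $U,\tilde U$ have order zero and are associated with $\kappa,\tilde\kappa\in\{\mathrm{id},\kappa_i^\pm\}$. If these are different members of the list, (C2) allows us to write
\begin{equation}\label{eq:div}
\varpi=b_1\,(L\circ\kappa)+b_2\,(L\circ\tilde\kappa)
\end{equation}
with symbols $b_1,b_2$ of order $-1$. By Egorov's theorem, $U\Pi\tilde U^*=\dph B_1+B_2\dph+B_3$ with all $B_k$ of order $-1$. Only $B_3$ survives between the projectors.

The other terms form a block diagonal pseudodifferential operator $Q$. The symbol of its $i$-th block is a positive combination of the two functions $\varpi\circ(\kappa_i^\pm)^{-1}$. The symbol of its last block is
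\[
\big(\varpi|\ell|^2\mathsf c_j\mathsf c_k\hat\n^{2j+2k}\big)_{j,k},\qquad\hat\n:=\n/|\xi|.
\]
On $O\cap\{\varpi>0\}$ the function $\hat\n$ takes an interval of values. Hence the mean of the symbol of $Q$ over $O$ is positive definite. Averaging $Q$ over the rotations and adding a large multiple of $\dph^*\Lambda^{-2}\dph$ does not change $\PP Q\PP$, and makes the symbol positive definite everywhere. G\aa rding's inequality now gives \eqref{eq:G}. All the bounds involve a number of derivatives of $z$ which depends only on $n$. For $n=0$ the last block is absent, so $\varpi$ may vanish near $Z$.
\end{proof}

A map $F$ on a ball $\{\|z\|_d<\delta\}$ of smooth sections is \textit{$C^k$-tame of degree $d$}, with constants $C_r$, if for all $m\le k$ and $r\geq0$
\[
\|F^{(m)}(z)[z_1,\dots,z_m]\|_r\le C_r\Big(1+\|z\|_{r+d}+\sum\|z_i\|_{r+d}\Big)\quad\text{when }\|z_i\|_d\le1.
\]
Families of linear maps are regarded as maps of two variables, and diffeomorphisms are written in an exponential chart. Compositions of tame maps, non-linear differential operators, pull-backs and the inversion of diffeomorphisms are tame with controlled degree \cite{Ham82}. We need to follow degrees and constants through the next two lemmas, so we prove them in the Appendix.

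\begin{lem}\label{lem:A}
Let $G_z$ be a family of symmetric operators which is $C^4$-tame of degree $d$ and satisfies \eqref{eq:G} on a ball of radius $\delta$. Assume $G_0\geq C^{-1}$. Then $G_z^{-1}$ exists and is $C^4$-tame on a smaller ball, with degree depending only on $d$. The inverse radius and each tame constant are bounded by fixed polynomials in $C$, $1/\delta$ and finitely many $C_r$.
\end{lem}

\begin{lem}\label{lem:B}
Let $F$ and a family $\mathcal V(z)$ of right inverses of $F'(z)$ be $C^4$-tame of degree $d$ on a ball of radius $\delta$. There is $d'$, depending only on $d$, with the following properties.
\begin{enumerate}
\item If $\Theta\geq\max(2,1/\delta,C_0,\dots,C_{d'})$ and $\|F(0)\|_d\le\Theta^{-d'}$, then $F$ has a smooth zero in the ball.
\item If $F(0)=0$, then near $0$ there is a $C^3$-tame retraction $\mathcal R$ of degree $d'$ onto $F^{-1}(0)$. At a zero $z$, the map $\mathcal R'(z)$ is the identity on $\ker F'(z)$. If a component of $\mathcal V$ vanishes identically, $\mathcal R$ fixes the corresponding component of $z$.
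\end{enumerate}
\end{lem}

Given a configuration with section $v_0$, we will apply these lemmas to
\begin{equation}\label{eq:F}
F(z):=\Big(\big(\lambda_{v,\e_i}-\exp(c_i)\,\phi_{i*}\zeta_{\alpha_i}\big)_{i\le p},\ \big(\PP N_j(v)-\PP N_j(v_0)\big)_{j\le n}\Big).
\end{equation}

\begin{lem}\label{lem:right}
A tame inverse of $G$ yields a tame right inverse $\mathcal V$ of $F'$, whose $v$-component has the form $\Pi\,\U^*G^{-1}(\cdot)$. The degree grows by an amount depending only on $n$ and the degree of $G^{-1}$. The constants are polynomial in those of $G^{-1}$ and in $1/\e_i$, $1/\alpha_i$.
\end{lem}
\begin{proof}
Let $(\beta_i,\eta_j)$ be a target vector and write $\dot\phi_i=d\phi_i\,Y_i$. We have to solve
\[
\phi_i^*(\dot\lambda-\beta_i)=\exp(c_i)\big(\dot c_i\zeta_{\alpha_i}-\mathcal L_{Y_i}\zeta_{\alpha_i}\big),\qquad\PP D_jh=\eta_j.
\]
Since $\Pi\,\U^*G^{-1}$ is a right inverse of $\U$, it provides $h$ satisfying the second set of equations and making the torus mean of $\phi_i^*(\dot\lambda-\beta_i)(X_i)$ constant. Take this constant as $\dot c_i$. Evaluating the first equation on $X_i$ prescribes $(V-\alpha_i\dph)\zeta_{\alpha_i}(Y_i)$ to be a function with zero torus mean. We solve this by Fourier series, using
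\[
|k_1-\alpha_ik_2|\geq\frac{\alpha_i}{10(1+|k_2|)}\qquad\text{for }(k_1,k_2)\in\mathbb Z^2\setminus0.
\]
The non-degeneracy of $d\zeta_{\alpha_i}$ on $\ker\zeta$ then determines the rest of $Y_i$.
\end{proof}

\section{Raising the order of resonance}\label{sec:order}

\begin{prp}\label{prp:order}
There is a universal integer $\tau$ with the following property. Take a configuration which is resonant and regular of order $n-1$, and assume either that $n\geq4\tau+6$, or that $p=0$ and $n\geq2$. Then there is a configuration with the same $\e_i,\alpha_i$ which is resonant and regular of order $n$. In the first case it can be taken arbitrarily $H^{n-\tau}$-close to the given one.
\end{prp}

The value of $\tau$ is fixed in the proof. In the second case, read $\tau=0$ in the rest of this section. We use the spaces
\[
\X_r:=\Big\{\sum_{i\le\tau}\dph^ih_i\ \Big|\ h_i\in H^r\Big\},\qquad\Y_r:=\prod_{j=1}^n\PP H^{r-2j},
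\]
the first with the quotient norm. We have $H^r\subset\X_r\subset H^{r-\tau}$. The space $\X_0$ is a module over $C^\tau$, and $\X_r$ consists of the elements whose derivatives up to order $r$ lie in $\X_0$. Averaging in $\varphi$ maps $\X_r$ to $H^r$. Since $\dph$ is elliptic on the microsupport of $\Pi'$, this operator maps $H^{r-\tau}$ to $\X_r$.

Call a map between such scales \textit{lossless} if it has the following two properties. For each integer $r\geq r_0:=\max(2n,4)$ it is $C^2$ at index $r$, with derivatives bounded on bounded sets. For $r>r_0$ and $m\le2$, its $m$-th derivative at $v$ in the directions $h_i$ is $O(1+\|v\|_r+\sum\|h_i\|_r)$ at index $r$, as long as $v,h_i$ stay bounded at index $r-1$. Compositions of lossless maps are lossless.

\begin{lem}\label{lem:prod}
Let $P_1,\dots,P_l$ be differential polynomials of weights $k_1\geq\dots\geq k_l$, with $\sum k_i\le2n$. Then $v\mapsto\prod P_i(v)$ is lossless from $\X_r$ to $\X_{r-k_1}$. Moreover, $\mathbf N:=\PP(N_1,\dots,N_n)$ is lossless from $\X_r$ to $\Y_r$.
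\end{lem}
\begin{proof}
For $\tau=0$ the first claim follows from Moser's product estimates. For $\tau>0$, differentiate the product at most $r-k_1$ times. In each resulting monomial, one factor carries at most $r$ derivatives and the others at most $(r+n)/2$. As $n\geq4\tau+6$, the latter are bounded in $C^\tau$ by the $\X_{r-1}$-norm. The same count applies to the derivatives in $v$.

On zonal functions, $\partial_x:H^{r+2}\to H^r$ is bounded for $r\geq0$. Near a pole this follows from the identity $|q|^{-1}\partial_{|q|}f=\int_0^1(f_{11}+f_{22})(tq)\,t\,dt$ for radial functions on $\R^2$. In \eqref{eq:M} we have $2j_i\le2j-2(l-1)$, so $M_j(K)$ is lossless with values in $H^{r-2j}$. The same inequality, together with the fact that $H^2$ is an algebra, handles the recursion giving $N_j$.
\end{proof}

Fix $\beta\in\R$ and put $y:=\varphi+\beta x$. For a section $A$ of $\mathcal S$ supported away from the poles and an integer $\nu$, define
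\[
W_\nu:=\nu^{-n}A\cos\nu y,\qquad\mathsf q_v(A):=\mathsf C\,\n(dy)^{2n}\big(\ell(dy)A\big)^2,\qquad\mathsf C:=-\tfrac14\sum_{j=1}^{n-1}\mathsf c_j\mathsf c_{n-j}.
\]
All summands have the same sign, so $\mathsf C\neq0$.

\begin{lem}\label{lem:wave}
As $\nu\to\infty$,
\[
\mathbf N(v+W_\nu)\longrightarrow\mathbf N(v)+\big(0,\dots,0,\partial_x\overline{\mathsf q_v(A)}\big)\quad\text{in }\Y_{2n}.
\]
The convergence is uniform, together with the first derivatives in $(v,A)$, for $v$ bounded in $\X_{2n}$ and $A$ bounded in $C^\infty$ with support in a fixed compact set avoiding the poles.
\end{lem}
\begin{proof}
We use the coordinates $(x,y)$, in which $\partial_x$ produces no factor $\nu$. By \eqref{eq:M}, we have to study $\overline{K_{j_1}\cdots K_{j_l}}$ in $H^k$, where $k=2n-2j+l-1$. Expanding to second order in $W_\nu$, we write the increment of the product as a sum of terms
\[
P\,\partial^{\gamma_1}W_\nu\cdots\partial^{\gamma_m}W_\nu,\qquad|\gamma_1|\geq|\gamma_2|\geq\dots,\quad\sum|\gamma_i|\le2j.
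\]
Here $P$ is a product as in Lemma \ref{lem:prod}. Its coefficients depend on the value of $W_\nu$ only if $m\geq3$. Since $W_\nu$ and its $x$-derivatives are bounded in $C^\tau$, the terms with $m\geq3$ contribute $O(\nu^{\tau-n})$.

Let $m\le2$, and suppose that $\partial^{\gamma_1}W_\nu$ comes from $K_{j_1}$. The factors of $P$ have weights at most $2j_1-|\gamma_1|$ and, for $i\neq1$, at most $2j_i\le2j-2j_1-2(l-2)$. Thus $P$ is bounded in $\X_{k+t}$ with $t:=\max(|\gamma_1|-1,0)$. Integration by parts in $y$ gives
\[
\big\|\overline{P\exp(i\nu y)}\big\|_k\le C\nu^{\tau-t}\|P\|_{\X_{k+t}},
\]
where the factors coming from $A$ are included in $P$. As $|\gamma_2|\le n$, all oscillating terms are $O(\nu^{\tau+1-n})$.

The non-oscillating terms have $m=2$. They are $O(1/\nu)$ unless $j=n$ and all $2n$ derivatives fall on the cosines, which forces $l\le2$. By Lemma \ref{lem:lin}, those with $l=2$ add $\partial_x\overline{\mathsf q_v(A)}$ to $M_n$. Those with $l=1$ add the mean of some pointwise quadratic form in $A$. The same increments appear in $N_n$. By Lemma \ref{lem:nf}(3), the latter quadratic form has zero integral for every $A$, so it vanishes. The derivatives in $(v,A)$ are sums of terms of the same kind.
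\end{proof}

We say that an operator on the scale $\Y_r$ is \textit{positive elliptic} if, after conjugation by $\mathrm{diag}(\Lambda^{2j})$ and modulo smoothing operators, it is induced by a rotation invariant pseudodifferential operator of order zero whose principal symbol has positive definite real part on $Z$. Such an operator is Fredholm of index zero. It has a parametrix whose essential norm, on every $\Y_r$, is controlled by the lower bound for the symbol. An example is $\mathbf N'(v_0)T$, where
\[
T:\Y_r\longrightarrow H^r,\qquad T\eta:=\sum_jD_j^*\Lambda^{-4j}\eta_j,
\]
and the $D_j$ are taken at the section $v_0$ of a configuration. This is seen as in Lemma \ref{lem:gar}. It remains true, uniformly, for $\mathbf N'(v)T$ with $v$ smooth and $C^0$-close to $v_0$.

\begin{lem}\label{lem:reg}
Let $\F$ be a lossless map from an open subset of $\Y_{r_0}$ to $\Y_{r_0}$. Assume that $\F'$ is positive elliptic at smooth points, with a uniform lower bound for the symbol. If $\F(\eta)$ is smooth, so is $\eta$.
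\end{lem}
\begin{proof}
Suppose $\eta\in\Y_{r-1}$ with $r>r_0$. By approximation, $\F'(\eta)$ is Fredholm of index zero on $\Y_{r-1}$. Adding to $\F$ a smoothing operator of finite rank, we may assume that it is invertible. Take a smooth $\eta_0$ at small distance $\delta$ from $\eta$ in $\Y_{r-1}$. The iteration
\[
h_0=0,\qquad h_{l+1}=h_l-\F'(\eta_0)^{-1}\big(\F(\eta_0+h_l)-\F(\eta)\big)
\]
converges to $\eta-\eta_0$ in $\Y_{r-1}$, with $\|h_l\|_{r-1}\le2\delta$. The parametrix gives $\|h\|_r\le C\|\F'(\eta_0)h\|_r+C'\|h\|_{r-1}$, where only $C'$ depends on $\eta_0$. Taylor's formula then yields $\|h_{l+1}\|_r\le C\delta\|h_l\|_r+C'$, with new constants of the same kind. For small $\delta$ the sequence is bounded in $\Y_r$, so $\eta\in\Y_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:order}]
\textit{Step 1: keeping the Katok levels.} Write $v=v_0+f+\Pi'u$, and use $z=(f,u,\phi_i,c_i)$ as variables in \eqref{eq:F}, omitting the components $N_j$. Let $z_0$ be the given configuration. It is regular of order zero, so Lemmas \ref{lem:gar}, \ref{lem:A} and \ref{lem:right} give a right inverse $\mathcal V$ with vanishing $f$-component. Let $\mathcal R$ be the retraction of Lemma \ref{lem:B}. For $\hat h:=(h,0,0,0)$ set
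\[
\mathcal E(z,h):=\mathcal R\big(z+\hat h-\mathcal V(z)F'(z)\hat h\big).
\]
Denote by $u(f,W)$ the $u$-component of $\mathcal E(\mathcal E(z_0,f),W)$. Then
\[
v(f,W):=v_0+f+W+\Pi'u(f,W)
\]
satisfies \eqref{eq:conj} with suitable $\phi_i,c_i$. All these maps, as well as $\U^*G^{-1}$, are $C^3$-tame of a universal degree $d\geq5$. We fix $\tau:=2d+6$. When $p=0$, we simply take $u=0$. By Lemma \ref{lem:B}(2),
\begin{equation}\label{eq:du}
\partial_Wu(f,0)=-\U^*G^{-1}\U,
\end{equation}
where the operators are taken at $\mathcal E(z_0,f)$ and contain only the rows $\J_i$. The same formula gives $\partial_fu(0,0)$.

Let $f$ range in a fixed small ball of $H^{2n}$. Let $A$ be supported in a compact set, avoiding the poles, on which $dx\in\Gamma$. Since $dx\in Z$, condition (C2) keeps $dy$ away from all $Z_i^\pm$ over this set once $\beta$ is large. We claim that
\begin{equation}\label{eq:u}
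u(f,W_\nu)\longrightarrow u(f,0)\quad\text{in }H^{2n-\tau},
\end{equation}
uniformly with the first derivatives in $(f,A)$.

Put $r=2n-\tau$. By tameness, the quadratic Taylor remainder in $W_\nu$ and its first derivatives are $O(\nu^{r+d-n}\nu^{d-n})=O(\nu^{-6})$ in $H^r$. By \eqref{eq:du}, the linear term is controlled by the norms $\|\PP\J_iW_\nu\|_{r+d+1}$. Up to a constant, $\PP\J_iW_\nu$ is the torus mean of $\rho_i\cdot(W_\nu\circ\pi\phi_i)$. The condition $dy\notin Z_i^\pm$ says exactly that the phase $y\circ\pi\phi_i$ is non-stationary along the torus orbits. Hence each factor $\nu$ created by differentiation is removed by an integration by parts. There are enough derivatives for this, because $\mathcal E(z_0,f)$ is bounded in $H^{2n-d}\subset C^{r+d+4}$. So the linear term is $O(\nu^{-n})$ and its first derivatives are $O(\nu^{1-n})$. This proves \eqref{eq:u}.

\textit{Step 2: the limit problem.} The map $\tilde{\mathbf N}(f):=\mathbf N(v(f,0))$ is lossless from $H^r$ to $\Y_r$. Since $\PP D_j\Pi'$ is smoothing, $\tilde{\mathbf N}'(0)T$ is positive elliptic. Thus the range of $\tilde{\mathbf N}'(0)$ is closed and of finite codimension in $\Y_{2n}$. On the common kernel of the $\PP\J_i$ we have $\tilde{\mathbf N}'(0)=\mathbf N'(v_0)$. By regularity of order $n-1$, the range therefore projects onto the first $n-1$ factors. In the last factor $\PP L^2$, the derivatives of functions in $C_c^\infty(-1,1)$ are dense. We can thus choose $\psi_1,\dots,\psi_k\in C_c^\infty(-1,1)$ such that the vectors $(0,\dots,0,\partial_x\psi_i)$ span a complement of the range.

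Choose $\psi_0\in C^\infty[-1,1]$, vanishing at $\pm1$, such that the equality
\[
\mathbf N(v)=\eta_*:=\mathbf N(v_0)+(0,\dots,0,\mathsf C\,\partial_x\psi_0)
\]
implies resonance of order $n$. As $N_n$ is prescribed only up to affine functions, we may add a large multiple of $1-x^2$ to $\psi_0$. So we assume $\psi_0>0$ on $(-1,1)$. For small $t\in\R^k$, the function $\psi^t:=\psi_0+\sum t_i\psi_i$ is positive there as well. Write $f=T\eta+f_1$, with $f_1$ in a sufficiently large finite-dimensional space of smooth sections. Then
\[
\F_\infty(\eta,f_1,t):=\tilde{\mathbf N}(f)+(0,\dots,0,\mathsf C\,\partial_x\psi^t)
\]
is a submersion at the origin, with value $\eta_*$. Consequently, any map which is sufficiently $C^1$-close to $\F_\infty$ on a fixed ball takes the value $\eta_*$ at a point, as near the origin as we wish, where it is a submersion.

\textit{Step 3: the oscillation.} Choose a cut-off $\chi\in C_c^\infty(-1,1)$, equal to one on the supports of $\psi_1,\dots,\psi_k$, such that $\partial_x((1-\chi^2)\psi_0)$ is small in $L^2$. This is possible because $\psi_0(\pm1)=0$. By (C2) there is a function $\chi_1$, supported away from the poles in $\{dx\in\Gamma\}$, with $\overline{\chi_1^2}=1$ on the support of $\chi$. Fix $\beta$ as in Step 1. Let $A_0(v)$ be the pointwise shortest section with $\n(dy)^n\ell(dy)A_0=1$, and let $\mathsf S_\theta$ be the spectral projector onto $\{\Lambda\le\theta\}$. Define
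\[
A:=\chi\chi_1\sqrt{\psi^t}\,A_0\big(\mathsf S_\theta v(f,0)\big),\qquad\F(\eta,f_1,t):=\mathbf N\big(v(f,W_\nu)\big).
\]
As $\theta\to\infty$, the function $\overline{\mathsf q_{v(f,0)}(A)}$ tends to $\mathsf C\chi^2\psi^t$ in $C^1$, uniformly with its first derivatives in $(f,t)$. Fix $\theta$ large. The amplitude $A$ and its derivatives in $(f,t)$ are now bounded in $C^\infty$. By \eqref{eq:u}, we have $\Pi'u(f,W_\nu)\to\Pi'u(f,0)$ in $\X_{2n}$. So Lemma \ref{lem:wave} shows that $\F$ is $C^1$-close to $\F_\infty$ for large $\nu$.

We obtain a small solution of $\F=\eta_*$. It is smooth by Lemma \ref{lem:reg}, applied with $f_1,t$ frozen, since $W_\nu$ contributes an operator of finite rank to $\F'$. As $W_\nu\to0$ in $C^{n-1}$, the new data are as close to the old ones as claimed. In particular, (C1), (C2) and regularity of order zero persist.

Finally, smooth variations of $(\eta,f_1,t)$ preserve \eqref{eq:conj}. They give sections $h$ with $\PP\J_ih=0$ for all $i$, whose images under $\mathbf N'$ are dense in $\Y_{2n}$. Pairing with these sections shows that the last $n$ components of an element of $\ker\U^*$ vanish. The other components vanish by regularity of order zero.
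\end{proof}

\section{Adding an energy level}\label{sec:level}

\begin{prp}\label{prp:level}
For all $n,r$ there is $n'>n$ with the following property. Let $a>0$, and take a configuration which is resonant and regular of order $n'$. After an arbitrarily $H^r$-small change of $(v,\phi_i,c_i)$, it can be completed to a configuration with $p+1$ levels which is resonant and regular of order $n$. The numbers $\e_{p+1},\alpha_{p+1}$ can be taken arbitrarily small.
\end{prp}
\begin{proof}
Truncating the normal form, we find diffeomorphisms $\phi_\e$ and numbers $c$ and $\alpha\sim a\e^2/2$, all smooth in $\e$, such that
\begin{equation}\label{eq:app}
\phi_\e^*\lambda_{v,\e}=\exp(c)\,\zeta_\alpha+O(\e^{2n'+4})\quad\text{in }C^\infty.
\end{equation}
Let $\e\to0$ through values for which $\sqrt2/\alpha$ is an integer. Append $(\e,\alpha,c,\phi_\e)$ to the data, and call the resulting point $z_\e$ and the new operator $\J$. We normalise the new row of $\U$ as $\PP(\e\Lambda)^{1/2}\J$. Our task is to invert $G$ with bounds which are polynomial in $1/\e$. The constants below do not depend on $\e$.

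\textit{Step 1: high frequencies.} Let $z$ be within $\e^3$ of $z_\e$ in $H^d$, with $d$ large in terms of $n$. Then \eqref{eq:gamma} still holds. In coordinates, $\J$ has the full symbol $\oint\rho\exp(i\e\,\xi\cdot\gamma)$. The curves $e\mapsto\gamma(q,e)$ are close to ellipses, so $\xi\cdot\gamma$ has two non-degenerate critical points. Their values are $\n_\pm=\pm\n+O(\e|\xi|)$. By stationary phase, the symbol equals
\[
\mathsf a_0(q,\e\xi)+\sum_\pm\exp\big(i\e\n_\pm(q,\xi)\big)\,\mathsf a_\pm(q,\e\xi).
\]
Here $\mathsf a_0$ has compact support, and the $\mathsf a_\pm$ are uniformly elliptic classical symbols of order $-1/2$ vanishing near the origin. Hence $(\e\Lambda)^{1/2}\J$ is a sum of bounded families of operators of order zero, associated with the identity and with the maps $\kappa^\pm$ generated by $q\cdot\xi+\e\n_\pm$. Moreover,
\[
(\e\Lambda)^{1/2}\J=U^++U^-+\e^{-1}U',
\]
where the $U^\pm$ have uniformly elliptic homogeneous principal symbols and $U'$ is uniformly of order $-1$.

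On unit covectors we have
\[
\kappa^\pm=\mathrm{id}+O(\e),\qquad L\circ\kappa^\pm=L\pm\e\,\dph\n+O(\e^2).
\]
Since $\dph\n\neq0$ on $\Gamma\cap Z$, the enlarged data satisfy (C1) and (C2), with the same $\Gamma$ and $\Pi$. For two different maps among $\mathrm{id},\kappa^+,\kappa^-$, identity \eqref{eq:div} holds with $\e b_1,\e b_2$ bounded: near $Z$, divide by $L\circ\kappa-L\circ\tilde\kappa$. For pairs involving an old level, $b_1,b_2$ themselves are bounded. The proof of Lemma \ref{lem:gar} therefore gives
\begin{equation}\label{eq:high}
\|G\|+\|[\Lambda,G]\|\le C/\e,\qquad\langle G\eta,\eta\rangle\geq C^{-1}\|\eta\|_0^2-C\e^{-1}\|\eta\|^2_{-1/2}.
\end{equation}

\textit{Step 2: all frequencies.} We show that
\begin{equation}\label{eq:low}
G\geq C^{-1}\e^{4n+5}\qquad\text{at }z=z_\e.
\end{equation}
At low frequency $\J$ is nearly a combination of $D_1,\dots,D_n$, so we subtract this combination. Choose smooth functions $\mathsf m>0$ and $\chi$ such that $(\mathsf m,\chi)=(t^{-2n-2},1)$ for $t\le1$ and $(\mathsf m,\chi)=(t^{1/2},0)$ for $t\geq2$. Define $\tilde\U$ by replacing the new row with $\PP\tilde\J$, where
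\[
\tilde\J:=\mathsf m(\e\Lambda)\Big(\J-\chi(\e\Lambda)\sum_{j\le n}\e^{2j}D_j\Big),
\]
and put $\tilde G:=\tilde\U\,\Pi\,\tilde\U^*$. Then $\tilde\U=\mathcal T\U$ for an invertible triangular matrix $\mathcal T$ of functions of $\Lambda$, of norm $O(\e^{-2n-5/2})$. It suffices to prove that $\tilde G\geq C^{-1}$.

Let $\chi_1=\chi_1(\e\Lambda)$ be a cut-off with values in $[0,1]$, equal to zero on $[0,t_0]$ and to one on $[2t_0,\infty)$. For a large fixed $t_0$, estimate \eqref{eq:high} gives
\[
\chi_1\tilde G\chi_1=\chi_1G\chi_1\geq C^{-1}\chi_1^2.
\]

Now consider a region where $t:=\e|\xi|$ is bounded. The full symbol of $\J$ is a smooth function of $(q,\e\xi,\e)$. By Lemma \ref{lem:lin}, its Taylor polynomial of degree $2n+1$ in $(\e\xi,\e)$ is the full symbol of $\sum_{j\le n}\e^{2j}D_j$. In this region $\tilde\J$ is therefore a bounded family of pseudodifferential operators of order zero. Up to a bounded family of order $-1$, its symbol is $\ell$ times
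\[
\mathsf m(t)\Big(J_2(t\hat\n)-\chi(t)\sum_{j\le n}\mathsf c_j(t\hat\n)^{2j}\Big).
\]
At $t=0$ this expression extends as $\mathsf c_{n+1}\hat\n^{2n+2}$. For every $t\geq0$ it is linearly independent of $\hat\n^2,\dots,\hat\n^{2n}$ on any interval of values of $\hat\n$, because $J_2$ is entire and not a polynomial. Note also that $t$ is constant on each $O$.

The cross terms involving an old level are uniformly of order $-1$, as in Step 1. Up to such terms, $\tilde G-\chi_1\tilde G\chi_1$ is thus a bounded family of pseudodifferential operators. Its symbol is $1-\chi_1^2$ times a matrix whose means over the orbits $O$ are positive definite, uniformly for $t\in[0,2t_0]$. We average as in Lemma \ref{lem:gar} and apply the sharp G\aa rding inequality for systems. Adding the two parts, we obtain
\begin{equation}\label{eq:unif}
\langle\tilde G\eta,\eta\rangle\geq C^{-1}\|\eta\|_0^2-C\|\eta\|_{-1/2}^2.
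\end{equation}

Suppose that $\langle\tilde G\eta_\e,\eta_\e\rangle\to0$ along a sequence $\e\to0$, with $\|\eta_\e\|_0=1$ and $\eta_\e\rightharpoonup\eta$. For smooth $h$ we have $\tilde\J h\to\Lambda^{-2n-2}D_{n+1}h$ in $L^2$. Since $\Pi$ is injective, $\eta$ lies in the kernel of the operator $\U^*$ of order $n+1$ of the original configuration. Hence $\eta=0$ and $\|\eta_\e\|_{-1/2}\to0$, contradicting \eqref{eq:unif}. This proves \eqref{eq:low}.

\textit{Step 3: the correction.} Centre the map \eqref{eq:F} at $z_\e$. Its tame constants are uniform in $\e$. By \eqref{eq:high}, \eqref{eq:low} and Lemmas \ref{lem:A} and \ref{lem:right}, its derivative has a tame right inverse on a ball of radius $\e^k$, for some $k\geq3$. Each tame constant is bounded by a power of $1/\e$. The degree, which we may take at least $r$, and all the exponents are independent of $n'$ and of the configuration. If $n'$ is large in terms of $n$ and $r$, then \eqref{eq:app} and Lemma \ref{lem:B}(1) give a zero of $F$ in this ball for small $\e$. At this zero $N_1,\dots,N_n$ have changed only by constants, and $G$ is invertible. So the new configuration is resonant and regular of order $n$.
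\end{proof}

\section{The construction of the examples}\label{sec:ex}

\begin{prp}\label{prp:lim}
Let $a>0$, and let $v$ be a configuration with $p=0$ which is resonant and regular of order $n\geq4\tau+6$. Arbitrarily $H^{n-\tau}$-close to $v$ there is a smooth $v_\infty$ such that $(g_{v_\infty},\bar\mu)$ has a sequence of Katok levels whose energies and parameters tend to zero.
\end{prp}
\begin{proof}
Suppose that we have a configuration with $p$ levels which is resonant and regular of order $n+p$. Apply Proposition \ref{prp:order} sufficiently many times, and then Proposition \ref{prp:level}. We obtain a configuration with $p+1$ levels, resonant and regular of order $n+p+1$, with $\e_{p+1},\alpha_{p+1}<2^{-p}$. The change in the earlier data is as small as we wish in $H^{n+p-\tau}$. We can therefore arrange that $v$ and each $c_i$ converge, and that each $\phi_i$ converges to a diffeomorphism, in $C^\infty$. The numbers $\e_i,\alpha_i$ never change once chosen, so all the identities \eqref{eq:conj} hold in the limit.
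\end{proof}

It remains to find a starting point.

\begin{lem}\label{lem:one}
Every configuration with $p=0$ is regular of order one.
\end{lem}
\begin{proof}
Let $f$ be zonal with $D_1^*f=0$. The symbol of $D_1^*$ is injective, so $f$ is smooth. By Lemma \ref{lem:nf}(3), $D_1^*1=0$. In view of the symbol computed in Lemma \ref{lem:lin}, the equation says that $\nabla^2f=f_1g_v$, for some function $f_1$, up to a term linear in $df$. Taking the divergence and commuting derivatives expresses $df_1$ linearly in $(df,f_1)$. This pair thus satisfies a linear differential equation along every curve.

At a pole, $df=0$ and the Hessian of $f$ is a multiple of $\bar g$. By (C2), $g_v$ is not a multiple of $\bar g$ there. So $(df,f_1)$ vanishes at the pole, hence everywhere, and $f$ is constant.
\end{proof}

Let $X_*$ be the Hamiltonian field of $q_1(q_2+q_3)$ on $S^2\subset\R^3$, and regard $B_*:=\frac12\mathcal L_{X_*}\bar g$ as a section of $\mathcal S$. It has zero mean under the rotations. If $\vartheta$ is the colatitude and $\xi=d\vartheta$, then
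\begin{equation}\label{eq:B}
\pm\bar g(B_*\jmath\xi,\jmath\xi)=\cos\vartheta\cos2\varphi+\sin\vartheta\sin\varphi.
\end{equation}
This function is non-constant in $\varphi$ for every $\vartheta\in[0,\pi]$, that is, on every orbit $O$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $u_*$ so that the metric $g_*$ at $a=0$ is the pull-back of $\bar g$ under the flow of $X_*$ for a short time. Then $g_*$ lies in the given neighbourhood, which we may assume open. By \eqref{eq:B}, every $v$ is a configuration for $a=0$. At $a=0$ the map $N_1$ is affine, because $D_1$ does not depend on $v$. By Lemma \ref{lem:one}, $\PP N_1$ is onto. So some $v$ is resonant and regular of order one. By Proposition \ref{prp:order}, for any $n\geq4\tau+6$ there is $v_0$ which is resonant and regular of order $n$.

The operator $\mathbf N'(v_0)T$ is then an isomorphism of $\Y_{2n}$. Both $\mathbf N$ and the resonance condition depend smoothly on $a$. The implicit function theorem gives, for small $a>0$, a configuration $v_0+T\eta(a)$ which is resonant and regular of order $n$, with $\eta(a)\to0$ as $a\to0$. It is smooth by Lemma \ref{lem:reg}. Proposition \ref{prp:lim} now yields sections $v_\infty(a)$ which are bounded in $H^{n-\tau}$ as $a\to0$. Since $S=\sqrt{1+ax}\,\exp(u_*+av_\infty)$, the corresponding metrics tend to $g_*$ in $H^{n-\tau}$. For $n$ large and then $a$ small, they lie in the given neighbourhood.
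\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Resonance is necessary by Theorem \ref{thm:AB}. For the converse, fix $a\in(0,1)$ and $u_*=0$. By Lemma \ref{lem:one} and Propositions \ref{prp:order} and \ref{prp:lim}, it suffices to find a configuration with $p=0$ which is resonant of order one.

Let $\mathsf p\in C^\infty[-1,1]$ be positive in the interior, with $\mathsf p(\pm1)=0$ and $\mathsf p'(\pm1)=\mp2w(\pm1)^2$. Then
\[
g=w^3\mathsf p^{-1}dx^2+w^{-1}\mathsf p\,d\varphi^2
\]
is a smooth metric with area form $w\bar\mu$. Its flow has the integral $m:=\lambda_{v,\e}(\dph)=x+p_\varphi$. On a level torus of $m$, a loop close to a fibre has action $2\pi+I(m)$, where $I(m)$ is the area enclosed in the $(x,p_x)$-plane. For a test function $\chi$ we have
\begin{align*}
\int\chi I\,dm&=\int w\int_{\xi_1^2+\xi_2^2\le\e^2}\chi\big(x+\sqrt{\mathsf p/w}\,\xi_1\big)\,d\xi\,dx\\
&=\int\big(\pi\e^2w\chi+\tfrac\pi8\e^4\mathsf p\chi''\big)\,dx+O(\e^6).
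\end{align*}
The normalising maps commute with the rotations. In the normal form, $m=Rx$ and the action is $2\pi R$. Hence
\[
R=1+\tfrac12\e^2(1+aRx)+\tfrac1{16}\e^4\mathsf p''+O(\e^6),\qquad N_1=\tfrac a4x^2+\tfrac1{8a}\mathsf p''+\text{const}.
\]
So the admissible cubic $\mathsf p=(1-x^2)(1+a^2+2ax)$ gives a section $v_0$ which is resonant of order one. Varying $\mathsf p$ by functions with double zeros at $\pm1$ shows that $N_1'(v_0)$ is onto modulo affine functions.

To achieve (C2), let $h$ correspond to $B=B_*$ in \eqref{eq:gamma}. By symmetry, $N_1'(v_0)h=0$. For $n=1$ the operator $\mathbf N'(v_0)T$ is positive elliptic even without (C2). By the implicit function theorem in $H^4$ and Lemma \ref{lem:reg}, there are smooth sections
\[
v_0+\delta h+T\eta+f_1,\qquad(\eta,f_1)=O(\delta^2),
\]
which are resonant of order one, where $f_1$ lies in a fixed finite-dimensional space of smooth sections. On unit covectors in $Z$, the derivative of $\log\n$ at $\delta=0$ is $a\,\bar g(B_*\jmath\xi,\jmath\xi)$. By \eqref{eq:B}, these sections are configurations for small $\delta\neq0$.
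\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:A}]
The commutator bound gives $\|[G,\exp(it\Lambda)]\|\le C|t|$. By the Fourier transform, $\|[G,\chi(\Lambda/\theta)]\|=O(C/\theta)$ for any cut-off $\chi$. Take a partition $\chi_0^2+\chi_1^2=1$ into frequencies below and above $\theta$. Then
\[
\langle G\eta,\eta\rangle=\sum_i\langle G\chi_i\eta,\chi_i\eta\rangle+O(C/\theta)\|\eta\|_0^2.
\]
Let $\theta$ be a large multiple of $C^2$. We bound the high part by \eqref{eq:G}. The low part differs from its value at $z=0$ by $O(C_0\theta^d\|z\|_d)\|\eta\|_0^2$. Thus $G_z\geq1/(2C)$ on a ball of the required size.

Let $\eta\in H^r$ with $G_z\eta$ smooth, and let $\Delta_\theta$ be a smooth dyadic cut-off at frequency $\theta$. We have
\[
\|\Delta_\theta\eta\|_0\lesssim\|\Delta_\theta G_z\eta\|_0+\|[G_z,\Delta_\theta]\eta\|_0.
\]
Choose $\gamma\in[\frac12,1)$ with $\gamma r\geq r-\frac12$. Let $\eta',z'$ be the spectral truncations of $\eta,z$ at frequency $\theta^\gamma/4$, so that $\Delta_\theta\eta'=0$. The commutator applied to $\eta-\eta'$ is $O(\theta^{-r-1/2}\|\eta\|_r)$. For $k$ large in terms of $r$ and $d$,
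\begin{align*}
\|\Delta_\theta G_z\eta'\|_0&\lesssim\|(G_z-G_{z'})\eta'\|_0+\theta^{-k}\|G_{z'}\eta'\|_k\\
&\lesssim\big(\theta^d\|z-z'\|_d+\theta^{-k+\gamma(k+2d)}\big)\|\eta\|_0\\
&\lesssim\theta^{-r-1}(1+\|z\|_{r+3d+3})\|\eta\|_0.
\end{align*}
Summing over dyadic $\theta$, we find
\[
\|\eta\|_{r+1/4}\lesssim\|G_z\eta\|_{r+1}+\|\eta\|_r+(1+\|z\|_{r+3d+3})\|\eta\|_0.
\]
By induction $\eta$ is smooth, and interpolation absorbs $\|\eta\|_r$. This is the tame estimate for $G_z^{-1}$. Its derivatives are estimated through $(G^{-1})'=-G^{-1}G'G^{-1}$. All the constants that occurred are polynomial in the data.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Starting from $z_0$, we use the Newton scheme
\[
z_{l+1}:=z_l-\mathsf S_{\theta_l}\mathcal V(z_l)e_l,\qquad e_l:=F(z_l),\qquad\theta_l:=\theta_0^{(3/2)^l}.
\]
The letter $c$ denotes exponents depending only on $d$, and $k$ is an integer much larger than these. We take for $\theta_0$ a large fixed power of a bound $\Theta\geq2$ for $1/\delta$ and the tame constants up to index $k+5d$. Assume
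\[
\|z_0\|_{k+4d}\le\min(1,\delta/2),\qquad\|e_0\|_d\le\theta_0^{-k/2}.
\]

As long as $z_l$ is in the ball and $\|e_l\|_d\le1$, we have $1+\|z_{l+1}\|_r\le C\theta_l^{2d}(1+\|z_l\|_r)$ for $r\geq2d$. Here and below $C$ may depend on $r$. Since $\prod_{i<l}\theta_i\le\theta_l^2$, it follows that
\[
1+\|z_l\|_r\le C\theta_l^c(1+\|z_0\|_r).
\]
The error $e_{l+1}$ is the sum of $F'(z_l)(1-\mathsf S_{\theta_l})\mathcal V(z_l)e_l$ and a quadratic remainder. With $B_r:=1+\|z_0\|_{r+k+3d}$, we get for $r\geq d$
\[
\|e_{l+1}\|_r\le C\theta_l^c\Big(\|e_l\|_r\|e_l\|_d+B_r\big(\|e_l\|_d^2+\theta_l^{-k}\big)\Big).
\]
For $r=d$ the constants are absorbed by $\theta_0$, and induction gives $\|e_l\|_d\le\theta_l^{-k/2}$. For general $r$ we then obtain
\[
\|e_l\|_r\le CB_r\theta_l^{-k/2},\qquad\|z_{l+1}-z_l\|_r\le CB_r\theta_l^{c-k/2}.
\]
So the sequence stays in the ball and converges in $C^\infty$ to a zero $\mathcal R(z_0)$ of $F$. Taking $z_0=0$ proves (1).

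If $F(0)=0$, the assumptions hold for all $z_0$ near $0$. Owing to the smoothing, the $l$-th step and its first four derivatives satisfy tame estimates without loss of derivatives, with constants $C\theta_l^{2d}$. By the chain rule and induction on the order of the derivative, $z_0\mapsto z_l$ is $C^4$-tame of degree $c$ with constants $C\theta_l^c$. Apply the interpolation inequality between $C^0$ and $C^4$ to the function $t\mapsto(z_{l+1}-z_l)(z_0+\sum t_ih_i)$. It shows that $z_{l+1}-z_l$ is $C^3$-tame of degree $k+c$, with constants $C\theta_l^{c-k/8}$. These are summable, so $\mathcal R$ is $C^3$-tame. Each map $z_0\mapsto z_l$ fixes the zeros of $F$ and has the other properties listed in (2), and these pass to the limit.
\end{proof}

\end{document}
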